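\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\can}{\mathrm{can}}
\newcommand{\panel}[4]{%
\begin{scope}[shift={(#1,#2)}]
\draw[thick,rounded corners=6pt] (0.3,-1) rectangle (5.7,1);
\draw[very thick,blue!70!black] #4;
\foreach \i in {1,...,5}{\draw[thick,fill=white] (\i,0) circle (0.18);}
\node at (3,-1.7) {$#3$};
\end{scope}}

\title[Infinitely many Stein fillings from $ST^*K$: a short proof]{Infinitely many
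Stein fillings from the unit cotangent bundle of the Klein bottle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozbagci recently proved that Baykur's planar contact $3$--manifold with infinitely
many Stein fillings is one Legendrian surgery away from the unit cotangent bundle
$ST^*K$ of the Klein bottle, and that the fillings arise by moving the surgery knot
with a contactomorphism of $ST^*K$.  We give a short proof of this theorem.  The
contactomorphism exists because the monodromy of the planar open book of $ST^*K$ is
the square of a braid which exchanges two curves.  The fundamental groups of the
fillings and the comparison with Baykur's example both come from one substitution in
a free group, which merely relabels four of the five generators.
\end{abstract}

\maketitle

\section{Introduction}

The first planar contact $3$--manifolds with infinitely many Stein fillings are due
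to Baykur \cite{Baykur}.  The page of his basic example is a disk $\Sigma$ with five
holes, and the monodromy is $t_dB$, where $B=t_ut_vt_wt_z$ and the curves are those
in the bottom row of Figure~\ref{fig:curves}.  Dehn twists $t_c$ are right-handed,
and maps are composed from right to left.  Let $X(c_1,\dots,c_k)$ be the total space
of the Lefschetz fibration over the disk with fiber $\Sigma$ and factorization
$t_{c_1}\cdots t_{c_k}$.  Baykur's fillings are
\[
X_n^{\mathrm B}=X\bigl(d,\,t_\alpha^n(u),\,t_\alpha^n(v),\,t_\alpha^n(w),\,
t_\alpha^n(z)\bigr),\qquad n\ge0 .
\]
Ozbagci \cite{OzSmooth} showed by Kirby calculus that $X(u,v,w,z)$ is diffeomorphic
to the disk cotangent bundle $DT^*K$ of the Klein bottle $K$.  In \cite{Oz} he then
placed the whole construction on the contact boundary $(ST^*K,\xi_{\can})$.

By work of Johns \cite{Johns} and Oba--Ozbagci \cite{OO}, the contact structure
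$\xi_{\can}$ is supported by the open book $(\Sigma,B')$ with
\[
B'=t_{V_0}t_{V_1}t_{V_2}t_{V_3}.
\]
The curves $V_i$, and two more curves $\alpha'$ and $d'$, are in the top row of
Figure~\ref{fig:curves}.  Our aim is a simpler proof of the main theorem of
\cite{Oz}.  In the statement, $DT^*K$ may carry any Stein structure that induces
$\xi_{\can}$, such as the canonical one or the one used in \cite{Oz}, which comes
from the Lefschetz fibration.

\begin{theorem}[{Ozbagci \cite[Theorem~1.1]{Oz}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item We have $B't_{\alpha'}=t_{\alpha'}B'$, and there is a contactomorphism $\Psi$
of $(ST^*K,\xi_{\can})$ induced by $t_{\alpha'}$.
\item Let $L$ be a page realization of $d'$, and let $(Y,\xi)$ be the result of
Legendrian surgery on $L$.  For $n\ge0$, let $X_n$ be $DT^*K$ with a Weinstein
$2$--handle attached along $\Psi^{-n}(L)$.  Then $X_n$ is a Stein filling of
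$(Y,\xi)$ with
\[
\pi_1(X_n)\cong\Z/(2n+1)\rtimes_{-1}\Z .
\]
No two of the $X_n$ are homeomorphic, and for $n\ge1$ no homeomorphism of $DT^*K$
restricts to $\Psi^n$ on the boundary.
\item The open book $(\Sigma,t_dB)$ supports a contact manifold contactomorphic to
$(Y,\xi)$, and $X_n$ and $X_n^{\mathrm B}$ are diffeomorphic for all $n\ge0$.
\end{enumerate}
\end{theorem}

The terms ``induced'' and ``page realization'' are recalled in
Section~\ref{sec:fillings}.

\smallskip
\noindent\emph{The monodromy is a square.}  In \cite{Oz}, the commutation in
part~(1) is read off from a sequence of four pictures.  A second argument there goes
through a lantern-type relation, which is proved in an appendix.  We observe instead
that, as a braid,
\[
B'=(\tau^2\mu)^2 ,
\]
where $\tau$ is the half twist on the three middle holes and $\mu$ is the product of
the half twists on the left and the right pair.  The square root $\tau^2\mu$ exchanges
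$\alpha'$ with another curve, as one sees by shifting indices in a two-letter word.
So $B'$ fixes $\alpha'$ (Lemma~\ref{lem:commute}).

\smallskip
\noindent\emph{One substitution.}  Part~(3) is proved in \cite{Oz} with a braid $g$
found by a computer search.  It is given as a word of length eight, and its action on
$\pi_1(\Sigma)$ is tabulated one factor at a time.  This braid is in fact a single
half twist followed by a cyclic shift of four holes, and up to an inner automorphism
it just relabels four of the five generators (Lemma~\ref{lem:g}).  In this form it
gives the attaching circles in part~(2) at once, and it reduces part~(3) to a table
with four rows (Proposition~\ref{prop:hurwitz}).

\smallskip
\noindent\emph{Relation to earlier work.}  The plan of the proof is Ozbagci's, and so
are the mapping class $g$, the three Hurwitz moves of Section~\ref{sec:baykur}, and
the use of the theorems of Gray and Giroux.  The identity $V_3=\mu^{-1}(V_0)$, our
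starting point, is recorded in \cite[Appendix~A.2]{Oz}.  The calculation in the Klein
bottle group in Lemma~\ref{lem:pi1} is Baykur's \cite{Baykur}, in other generators.
Our contribution is the two observations above and the short verifications that they
allow.  No result of \cite{Baykur,Oz,OzSmooth} is assumed, and no lantern relation
is used.  Besides general facts on open books and handles, we quote only the theorem
of Johns and Oba--Ozbagci that places $\Sigma$ in $ST^*K$, which is already needed to
state Theorem~\ref{thm:main}.

\smallskip
\noindent\emph{Outline.}  Section~\ref{sec:openbook} describes the open book and
proves three lemmas about curves on its page.  Parts~(1) and~(2) of
Theorem~\ref{thm:main} are deduced in Section~\ref{sec:fillings}, and part~(3) in
Section~\ref{sec:baykur}.

\section{The planar open book of \texorpdfstring{$ST^*K$}{ST*K}}\label{sec:openbook}

\subsection{Curves and half twists}

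We place the holes $\delta_1,\dots,\delta_5$ in a row from left to right,
symmetrically about the center of $\Sigma$, and take the basepoint at the bottom of
the outer boundary $\delta_0$.  The group $\pi_1(\Sigma)$ is free on
$x_1,\dots,x_5$, where $x_i$ runs straight to $\delta_i$ and circles it
counterclockwise.  Paths are multiplied from left to right.  A \emph{curve} is an
isotopy class of essential simple closed curves.  It is determined by its conjugacy
class in $\pi_1(\Sigma)$ \cite{Epstein}, so we specify curves by words, and we write
$\sim$ for conjugacy.  The curves of \cite{Oz} and \cite{Baykur} are
\begin{align*}
V_0&=x_4x_3x_2, & V_1&=x_2x_1, & V_2&=x_5x_4,\\
V_3&=x_5x_4x_3x_1x_4^{-1}, & \alpha'&=x_4x_1, & d'&=x_4x_2,\\[4pt]
u&=x_3x_2, & v&=x_5x_4x_2, & w&=x_5x_4x_3x_2x_1x_2^{-1}x_4^{-1},\\
z&=x_4x_2x_1x_2^{-1}, & \alpha&=x_2x_1, & d&=x_3x_1 .
\end{align*}

\begin{figure}[ht]
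\centering
\begin{tikzpicture}[scale=0.42]
\panel{0}{0}{V_0}{(2,0)--(4,0)}
\panel{6}{0}{V_1}{(1,0)--(2,0)}
\panel{12}{0}{V_2}{(4,0)--(5,0)}
\panel{18}{0}{V_3}{(1,0) .. controls (1.5,-0.8) and (2.5,-0.8) .. (3,0)
  .. controls (3.5,0.8) and (4.5,0.8) .. (5,0)}
\panel{24}{0}{\alpha'}{(1,0) .. controls (1.5,-0.85) and (3.5,-0.85) .. (4,0)}
\panel{30}{0}{d'}{(2,0) .. controls (2.5,-0.8) and (3.5,-0.8) .. (4,0)}
\panel{0}{-4}{u}{(2,0)--(3,0)}
\panel{6}{-4}{v}{(2,0) .. controls (2.5,-0.8) and (3.5,-0.8) .. (4,0) -- (5,0)}
\panel{12}{-4}{w}{(1,0) .. controls (1.5,0.8) and (2.5,0.8) .. (3,0)
  .. controls (3.5,0.8) and (4.5,0.8) .. (5,0)}
\panel{18}{-4}{z}{(1,0) .. controls (1.5,0.8) and (2.2,0.8) .. (2.5,0)
  .. controls (2.8,-0.8) and (3.5,-0.8) .. (4,0)}
\panel{24}{-4}{\alpha}{(1,0)--(2,0)}
\panel{30}{-4}{d}{(1,0) .. controls (1.5,-0.8) and (2.5,-0.8) .. (3,0)}
\end{tikzpicture}
\caption{Each curve is the boundary of a regular neighborhood of the blue path
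together with the holes that it meets.}
\label{fig:curves}
\end{figure}

Let $s_i$ be the counterclockwise half twist exchanging $\delta_i$ and
$\delta_{i+1}$; it is written $\sigma_i^{-1}$ in \cite{Oz}.  It fixes $x_j$ for
$j\ne i,i+1$, and
\begin{equation}\label{eq:artin}
s_i\colon(x_i,x_{i+1})\mapsto(x_{i+1},\;x_{i+1}x_ix_{i+1}^{-1}),\qquad
s_i^{-1}\colon(x_i,x_{i+1})\mapsto(x_i^{-1}x_{i+1}x_i,\;x_i).
\end{equation}
For the round curve $c=x_j\cdots x_i$ around the consecutive holes
$\delta_i,\dots,\delta_j$,
\begin{equation}\label{eq:round}
t_c(x_k)=c\,x_k\,c^{-1}\quad\text{if } i\le k\le j,\qquad
t_c(x_k)=x_k\quad\text{otherwise}.
\end{equation}
Finally, $ft_cf^{-1}=t_{f(c)}$ for every curve $c$ and every orientation-preserving
diffeomorphism $f$ of $\Sigma$.

\subsection{The Lefschetz fibration on \texorpdfstring{$DT^*K$}{DT*K}}
\label{subsec:johns}

We use three standard properties of Lefschetz fibrations \cite[\S8.2]{GS}.
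\begin{enumerate}
\item[(L1)] The boundary of $X(c_1,\dots,c_k)$ carries the open book
$(\Sigma,t_{c_1}\cdots t_{c_k})$.  Attaching a $2$--handle along a curve $c_0$ in the
reference page, with the page framing minus one, gives $X(c_0,c_1,\dots,c_k)$.
\item[(L2)] The group $\pi_1(X(c_1,\dots,c_k))$ has the presentation
$\langle x_1,\dots,x_5\mid c_1,\dots,c_k\rangle$.
\item[(L3)] The diffeomorphism type of $X(c_1,\dots,c_k)$ is unchanged by a Hurwitz
move $(a,b)\to(t_a(b),a)$ on two adjacent curves, and by applying one
orientation-preserving diffeomorphism of $\Sigma$ to all the curves.
\end{enumerate}

Put $X=X(V_0,V_1,V_2,V_3)$, with corners rounded.  The result we quote is
\cite[Theorem~1.1]{Johns}, with the vanishing cycles determined in
\cite[\S3.2 and Theorem~3.7]{OO} (see also \cite[Lemma~2.3]{LiOz}):
\begin{quote}
\emph{There are a Liouville form $\lambda$ on $X$, whose boundary contact structure
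is supported by the open book $(\Sigma,B')$, and a diffeomorphism
$\Phi\colon X\to DT^*K$ with $\Phi^*\lambda_{\can}=C\lambda+df$ for a constant $C>0$
and a function $f$.}
\end{quote}
The forms $\eta_t=(C\lambda+t\,df)|_{\partial X}$ all have the same differential.
Thus $\eta_t\wedge d\eta_t$ is affine in $t$ and positive at $t=0,1$, and so $\eta_t$
is a contact form for $0\le t\le1$.  By Gray's theorem we may isotope $\Phi$ in a
collar so that it becomes a contactomorphism on the boundary.  From now on we
identify $X$ with $DT^*K$ so that the boundary open book $(\Sigma,B')$ supports
$\xi_{\can}$.  Nothing else about the identification will be used.

\subsection{A square root of the monodromy}

\begin{lemma}\label{lem:commute}
$B'(\alpha')=\alpha'$.
\end{lemma}

\begin{proof}
Write $f\equiv f'$ if $f$ and $f'$ act in the same way on curves.  Let $\mu=s_1s_4$,
and let $\tau=s_2s_3s_2$ be the half twist of the disk bounded by $V_0$.  Then
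$t_{V_1}t_{V_2}\equiv\mu^2$ and $t_{V_0}\equiv\tau^2$.  By \eqref{eq:artin},
$\mu^{-1}(V_0)=x_4^{-1}x_5x_4x_3x_1\sim V_3$, so $t_{V_3}\equiv\mu^{-1}\tau^2\mu$.
Therefore
\begin{equation}\label{eq:square}
B'\equiv\tau^2\cdot\mu^2\cdot\mu^{-1}\tau^2\mu=(\tau^2\mu)^2
=\tau\,(\tau\mu\tau)^2\,\tau^{-1}.
\end{equation}
Now $\tau$ fixes $x_1$ and $x_5$ and sends $x_2$ to $x_4$, while $\mu$ sends $x_1$ to
$x_2$ and $x_4$ to $x_5$.  Hence
\[
V_1=x_2x_1\ \overset{\tau}{\longmapsto}\ x_4x_1=\alpha'\
\overset{\mu}{\longmapsto}\ x_5x_2\ \overset{\tau}{\longmapsto}\ x_5x_4=V_2 .
\]
The rotation of $\Sigma$ through $\pi$ exchanges $V_1$ and $V_2$.  Up to $\equiv$ it
conjugates $s_i$ to $s_{5-i}$, so it commutes with $\mu$ and with $\tau=s_3s_2s_3$.
It follows that $\tau\mu\tau$ also sends $V_2$ to $V_1$.  Thus $(\tau\mu\tau)^2$
fixes $V_1$, and by \eqref{eq:square} the map $B'$ fixes $\tau(V_1)=\alpha'$.
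\end{proof}

\begin{remark}
This remark is not needed below.  The positive word $\tau\mu\tau\mu$, which can be
read off from the line arrangement in \cite[Appendix~A.1]{Oz}, has ten letters and
reverses the order of the five holes.  So any two strands cross exactly once, and the
word represents the Garside half twist $\Delta$ \cite{EM}.  In the braid group,
\eqref{eq:square} then reads $B'\cdot\tau\mu^2\tau^{-1}=\Delta^2$.  Up to twists about
the holes, this is the lantern-type relation \cite[Proposition~2.3]{Oz}.
\end{remark}

\subsection{A relabeling of the generators}

Let $g=s_3s_2s_1s_4^{-1}$, and define an automorphism $\gamma$ of $\pi_1(\Sigma)$ by
$\gamma(y)=x_4^{-1}g(y)x_4$.  Then $g$ and $\gamma$ have the same effect on curves.

\begin{lemma}\label{lem:g}
The automorphism $\gamma$ is the substitution
\begin{equation}\label{eq:gamma}
x_1\mapsto x_4,\qquad x_2\mapsto x_1,\qquad x_3\mapsto x_2,\qquad x_5\mapsto x_3,
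\qquad x_4\mapsto(x_4x_3)^{-1}x_5\,(x_4x_3).
\end{equation}
In particular $g(\alpha)=\alpha'$ and $g(d)=d'$.
\end{lemma}

\begin{proof}
By \eqref{eq:artin}, the shift $s_3s_2s_1$ sends $x_1$ to $x_4$, sends $x_j$ to
$x_4x_{j-1}x_4^{-1}$ for $j=2,3,4$, and fixes $x_5$.  Followed by
$y\mapsto x_4^{-1}yx_4$, it takes $(x_1,\dots,x_5)$ to
$(x_4,\,x_1,\,x_2,\,x_3,\,x_4^{-1}x_5x_4)$.  Precomposing with $s_4^{-1}$, which takes
$(x_4,x_5)$ to $(x_4^{-1}x_5x_4,\,x_4)$, gives \eqref{eq:gamma}.  Finally,
$\gamma(\alpha)=x_1x_4\sim\alpha'$ and $\gamma(d)=x_2x_4\sim d'$.
\end{proof}

\begin{lemma}\label{lem:pi1}
For $n\ge0$, the fundamental group of
$X\bigl(t_{\alpha'}^{-n}(d'),V_0,V_1,V_2,V_3\bigr)$ is
\[
\langle r,b\mid brb^{-1}=r^{-1},\ r^{2n+1}=1\rangle=\Z/(2n+1)\rtimes_{-1}\Z .
\]
\end{lemma}

\begin{proof}
We use (L2), with $r=x_3$ and $b=x_4$.  The relators $V_1$, $V_2$ and $V_0$ eliminate
$x_2=x_1^{-1}$, $x_5=b^{-1}$ and $x_1=br$, and then $V_3$ becomes $rbrb^{-1}$.  So
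$brb^{-1}=r^{-1}$, the element $b^2$ is central, and $x_1x_4=r^{-1}b^2$.  By
Lemma~\ref{lem:g} and \eqref{eq:round},
\[
t_{\alpha'}^{-n}(d')=g\bigl(t_\alpha^{-n}(d)\bigr)
\sim\gamma\bigl(x_3\,\alpha^{-n}x_1\alpha^n\bigr)
=x_2\,(x_1x_4)^{-n}x_4\,(x_1x_4)^n .
\]
The remaining relator is therefore $r^{-1}b^{-1}\cdot r^nb\,r^{-n}=r^{-(2n+1)}$.
\end{proof}

\section{The contactomorphism and the Stein fillings}\label{sec:fillings}

A contactomorphism of $(ST^*K,\xi_{\can})$ is \emph{induced by} $t_{\alpha'}$ if it
is smoothly isotopic to a diffeomorphism $\Psi_0$ that preserves the oriented open
book $(\Sigma,B')$ and restricts to $t_{\alpha'}$ on the reference page.  The map
constructed in \cite{Oz} has this property, and we prove parts~(2) and~(3) for every
map that has it.  A \emph{page realization} of a curve $c$ is a Legendrian copy of
$c$ on a page, slightly perturbed if necessary, whose contact framing is the page
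framing.  We need the following general facts.
\begin{enumerate}
\item[(C1)] Two contact structures supported by the same open book are isotopic
\cite{Giroux}.
\item[(C2)] Every homologically nontrivial curve $c$ in the page of a supporting open
book $(\Sigma,\phi)$ has a page realization, and Legendrian surgery on it gives the
contact manifold supported by $(\Sigma,t_c\phi)$ \cite{Honda,Etnyre}.
\item[(C3)] A Weinstein $2$--handle attached to a Stein domain along a Legendrian
knot has the contact framing minus one.  The result is a Stein filling of the
Legendrian surgery on the knot \cite{Eliashberg,Gompf}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
The mapping class $B'$ fixes $\alpha'$ by Lemma~\ref{lem:commute}, and it preserves
each side of $\alpha'$ because it fixes $\delta_0$.  So it has a representative
$\phi$ that is the identity near $\partial\Sigma$ and on an annulus $A$ around
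$\alpha'$.  Choose $t_{\alpha'}$ with support in $A$.  Then $\phi$ and $t_{\alpha'}$
commute as maps, so $t_{\alpha'}\times\mathrm{id}$ descends to the mapping torus of
$\phi$.  Extending it by the identity near the binding gives a diffeomorphism
$\Psi_0$ of $ST^*K$ that preserves the open book.  This open book supports both
$\xi_{\can}$ and $(\Psi_0)_*\xi_{\can}$.  By (C1) and Gray's theorem, $\Psi_0$ is
isotopic to a contactomorphism $\Psi$, and (1) follows.

The contactomorphism $\Psi^n$ takes $\Psi^{-n}(L)$ to $L$, so Legendrian surgery on
either knot gives $(Y,\xi)$.  By (C3), $X_n$ is a Stein filling of $(Y,\xi)$.  Since
$\Psi$ preserves contact framings and is isotopic to $\Psi_0$, the knot
$\Psi^{-n}(L)$ with its contact framing is isotopic to
$\Psi_0^{-n}(d')=t_{\alpha'}^{-n}(d')$ with its page framing.  By (L1) there is a
diffeomorphism
\begin{equation}\label{eq:Xn}
X_n\cong X\bigl(t_{\alpha'}^{-n}(d'),V_0,V_1,V_2,V_3\bigr),
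\end{equation}
and Lemma~\ref{lem:pi1} gives $\pi_1(X_n)$.  This group has exactly $2n+1$ elements of
finite order, namely the powers of $r$, so no two of the $X_n$ are homeomorphic.

A homeomorphism of $DT^*K$ extending $\Psi^n$ would take $\Psi^{-n}(L)$ to $L$.  It
would then induce an isomorphism between the quotients of $\pi_1(DT^*K)$ by these two
loops, which are $\pi_1(X_n)$ and $\pi_1(X_0)$.  This is impossible for $n\ge1$.
\end{proof}

\section{Comparison with Baykur's example}\label{sec:baykur}

\begin{proposition}\label{prop:hurwitz}
Hurwitz moves, followed by $g$, carry $(u,v,w,z)$ to $(V_0,V_1,V_2,V_3)$.
\end{proposition}

\begin{proof}
As in \cite{Oz}, move $v$ to the right past $w$ and $z$, and then move $u$ one step to
the right.  The result is $\bigl(t_ut_v(w),\,u,\,t_v(z),\,v\bigr)$.

To find the two new curves, put $e=x_2^{-1}x_3x_2$.  The half twist $s_2^{-1}$ takes
$(x_1,\dots,x_5)$ to $(x_1,e,x_2,x_4,x_5)$, and the round curve $x_5x_4x_3$ to $v$.  By
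\eqref{eq:round}, $t_v$ therefore fixes $x_1$ and $e$, and sends $v^{-1}yv$ to $y$
whenever $y$ is a word in $x_2,x_4,x_5$.  Since
\[
w=v\,e\,x_1\,v^{-1}x_5\sim e\,x_1\cdot v^{-1}x_5\,v,\qquad
z\sim x_1\cdot x_2^{-1}x_4x_2=x_1\cdot v^{-1}(x_5x_4x_5^{-1})\,v,
\]
we get $t_v(w)\sim e\,x_1x_5$ and $t_v(z)\sim x_1x_5x_4x_5^{-1}$.  In the same way
$t_u$ fixes $x_1$ and $x_5$ and sends $e=u^{-1}x_3u$ to $x_3$.  It remains to
substitute \eqref{eq:gamma}:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l}
\text{curve} & \text{word} & \text{image under }\gamma\\ \hline
t_ut_v(w) & x_3x_1x_5 & x_2x_4x_3\sim V_0\\
u & x_3x_2 & x_2x_1=V_1\\
t_v(z) & x_1x_5x_4x_5^{-1} & x_5x_4=V_2\\
v & x_5x_4x_2 & x_4^{-1}x_5x_4x_3x_1\sim V_3
\end{array}
\]
This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Hurwitz moves preserve the product of the twists, so $gBg^{-1}=B'$ by
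Proposition~\ref{prop:hurwitz}.  Since $g(d)=d'$, the diffeomorphism $g$ conjugates
$t_dB$ to $t_{d'}B'$, and it thus gives an isomorphism of the open books
$(\Sigma,t_dB)$ and $(\Sigma,t_{d'}B')$.  By (C2) the second one supports $(Y,\xi)$,
and (C1) gives the contactomorphism.

For the fillings, apply $t_\alpha^{-n}$ to all the vanishing cycles of
$X_n^{\mathrm B}$.  Then perform the Hurwitz moves of Proposition~\ref{prop:hurwitz}
on the last four cycles, and apply $g$ to all five.  By (L3), Lemma~\ref{lem:g} and
\eqref{eq:Xn},
\[
X_n^{\mathrm B}\cong X\bigl(t_\alpha^{-n}(d),u,v,w,z\bigr)
\cong X\bigl(t_{\alpha'}^{-n}(d'),V_0,V_1,V_2,V_3\bigr)\cong X_n .\qedhere
\]
\end{proof}

\end{document}
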